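\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\begin{document}

\title[Alternating groups and almost monomiality]{Large alternating groups are not almost monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every sufficiently large alternating group has two distinct irreducible
characters, one of which occurs at least as often as the other in each monomial
character. This confirms a conjecture of Cimpoea\c{s} in all but finitely many
degrees, and shows that Booker's criterion for verifying Artin's conjecture
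fails for these groups. We also prove Cimpoea\c{s}'s conjecture that the
classical Weyl groups are almost monomial in the sense of Nicolae.
\end{abstract}

\maketitle

\section{Introduction}

This article studies to what extent the irreducible characters of an alternating
group can be told apart by monomial characters, i.e.\ by characters induced from
linear characters of subgroups. Our main result is the following.

\begin{thm}\label{A}
There is a constant~$n_0$ such that for every $n \geq n_0$ the group~$A_n$ has
irreducible characters $\chi \neq \varphi$ with
$\langle \chi, \mu \rangle \geq \langle \varphi, \mu \rangle$ for all monomial
characters~$\mu$ of~$A_n$.
\end{thm}

The question comes from Artin's holomorphy conjecture. If~$G$ is the Galois group
of an extension of number fields and $s_0 \neq 1$, then the Heilbronn character
$\sum_{\psi \in \Irr(G)} \operatorname{ord}_{s_0} L(s,\psi)\,\psi$ has
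non-negative scalar product with every monomial character; see~\cite{FGM}. Three
notions measure how much can be deduced from this.
\begin{itemize}
\item Following Booker~\cite{Bo}, $G$ is \emph{B-almost monomial} if no
irreducible character is a sum of two non-zero virtual characters, both having
non-negative scalar product with all monomial characters. For such groups he
gives a method for verifying Artin's conjecture up to a given height.
\item Following Nicolae (see~\cite{CN}), $G$ is \emph{N-almost monomial} if for
all $\varphi \neq \chi$ in $\Irr(G)$ some monomial character contains~$\varphi$
but not~$\chi$.
\item Following Cimpoea\c{s}~\cite{Ci2}, $G$ is \emph{weak almost monomial} if
for all $\varphi \neq \chi$ in $\Irr(G)$ some monomial character
contains~$\varphi$ more often than~$\chi$.
\end{itemize}
Each of the first two properties implies the third. By Theorem~\ref{A}, large
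alternating groups have none of them. In particular, holomorphy of Hecke
$L$-functions and the Artin formalism alone cannot exclude a simple pole of
$L(s,\varphi)$ at a simple zero of $L(s,\chi)$.

Booker showed that $A_5$ and $S_5$ are B-almost monomial. Cimpoea\c{s} and
Nicolae~\cite{CN} proved that all symmetric groups are N-almost monomial. By
computer, Cimpoea\c{s}~\cite[Section~4]{Ci2} found that~$A_n$ is not weak almost
monomial for $n = 7, 8, 10, 11, 12, 13$, although $A_9$ is, and he conjectured
that~$A_n$ is not weak almost monomial for any $n \geq 7$ other than~$9$.
Theorem~\ref{A} proves this for $n \geq n_0$. The constant~$n_0$ is effective,
but we have not computed it, and the degrees $14 \leq n < n_0$ are not settled
here.

In the other direction we prove the following. Its second assertion was
conjectured in~\cite{Ci1}.

\begin{thm}\label{B}
The symmetric groups are B-almost monomial. The Weyl groups of types $A$, $B$,
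$C$ and $D$ are N-almost monomial.
\end{thm}

Theorem~\ref{B} is elementary. Theorem~\ref{A} follows from
Proposition~\ref{Main}, which compares~$\chi$ and~$\varphi$ on all subgroups
of~$A_n$. We place the two characters in the middle of a sequence of
near-hook characters of~$S_n$. On intransitive and imprimitive subgroups
this sequence behaves almost like an exact Koszul complex, so that its middle
term is dominated by its neighbours. On primitive subgroups we use that the
degrees are large. Only there do we need the classification of finite simple
groups, through~\cite{Mar}.

Section~$2$ contains two general lemmas, and Section~$3$ the proof of
Theorem~\ref{B}. In Section~$4$ we define~$\chi$ and~$\varphi$ and set up a
generating function, which is a form of the hook Schur functions of Berele and
Regev~\cite{BR}. Sections~$5$, $6$ and~$7$ treat the intransitive, imprimitive
and primitive subgroups, respectively.

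Our notation for symmetric functions is that of~\cite{Mac}. The irreducible
character of~$S_n$ labelled by~$\lambda$ is~$\chi^\lambda$. For a virtual
character~$\xi$ we write $\xi \geq 0$ if it is a character or zero.

\section{General preliminaries}

Let $(p|q;\alpha)$ be the partition whose first row has length $p+1$, whose first
column has length $q+1$, and which leaves the partition~$\alpha$ when these are
deleted. We omit~$\alpha$ if it is empty.

\begin{lem}\label{Skew}
If $p' \geq \rho_1$ and $q' \geq \ell(\rho)$, then
$$s_{(p|q;\rho)/(p'|q';\alpha)} = h_{p-p'}\,e_{q-q'}\,s_{\rho/\alpha}.$$
\end{lem}
\begin{proof}
Both sides vanish unless the second diagram lies in the first. If it does, the
skew diagram consists of a row, a column and $\rho/\alpha$, no two of which share
an edge.
\end{proof}

Let $z(g)$ be the number of cycles of a permutation~$g$, including fixed points.
The next estimate is of the kind used in the study of regular orbits on subsets;
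compare~\cite{Ca}.

\begin{lem}\label{PrimitiveSum}
Let~$N$ be large, and let $K \leq S_N$ be primitive with $A_N \not\leq K$. Then
$|K| \leq 2^{N/2}$ and $\sum_{1 \neq g \in K} 2^{z(g)-N} \leq N^{-10}$.
\end{lem}
\begin{proof}
If~$g$ moves~$s$ points, then $z(g) - N \leq -s/2$. Every $1 \neq g \in K$ moves
at least $\sqrt{N}/2$ points; see \cite[Sections~5.3, 5.4]{DM}. Thus both claims
hold if $\log|K| = O(N^{1/3}\log N)$.

By \cite[Theorem~1.1]{Mar}, for $N > 24$ either $|K| < N^{1+\log_2 N}$, or
$K \leq S_w \wr S_r$ in the product action on $r$-tuples of $k$-subsets, where
$k \leq w/2$, $rk \geq 2$ and $N = \binom{w}{k}^r$. If $rk \geq 3$, then
$w \leq 3N^{1/3}$ and $|K| \leq N^w r!$, and we are done.

If $rk = 2$, then $\sqrt{N} \leq w = O(\sqrt{N})$, which gives the first claim.
An element of $S_w^r$ which moves~$j$ of the $rw$ underlying points moves at
least $j(w-2)/2$ of the~$N$ points, and there are at most $(2w)^j$ such elements.
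If $r = 2$, each of the other $(w!)^2$ elements fixes at most~$w$ points. So our
sum is at most
$$\sum_{j \geq 1} \bigl(2w\,2^{-(w-2)/4}\bigr)^j + (w!)^2\,2^{-(w^2-w)/2}.$$
This is less than $N^{-10}$ for large~$N$.
\end{proof}

\section{The elementary cases}

Here we prove Theorem~\ref{B}. Let~$M^\lambda$ be the permutation character on
the Young subgroup~$S_\lambda$, and put $N^\lambda := \sgn\cdot M^{\lambda'}$.
Both are monomial and contain~$\chi^\lambda$ exactly once. The other
constituents~$\chi^\kappa$ satisfy $\kappa \rhd \lambda$, respectively
$\kappa \lhd \lambda$, in the dominance order. These characters are also the
basis of the argument in~\cite{CN}.

\begin{prp}
The group~$S_n$ is B-almost monomial.
\end{prp}
\begin{proof}
Let~$f$ be a virtual character with
$0 \leq \langle f,\mu\rangle \leq \langle \chi^\lambda,\mu\rangle$ for all
monomial~$\mu$. Then $\langle f, M^\kappa\rangle = 0$ unless
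$\kappa \unlhd \lambda$. By triangularity, $\langle f,\chi^\kappa\rangle = 0$
unless $\kappa \unlhd \lambda$. The characters~$N^\kappa$ give the opposite
condition, so~$f$ is a multiple of~$\chi^\lambda$. Taking $\mu = M^\lambda$ shows
that $f \in \{0,\chi^\lambda\}$.
\end{proof}

\begin{prp}
The Weyl groups of types $A$, $B$, $C$ and $D$ are N-almost monomial.
\end{prp}
\begin{proof}
The characters $M^\alpha \boxtimes M^\beta$ and $N^\alpha \boxtimes N^\beta$ have
only $\chi^\alpha \boxtimes \chi^\beta$ in common. So $S_j \times S_k$ is
N-almost monomial, which covers type~$A$.

Next let $\varphi \neq \chi$ be irreducible characters of $S_k \wr C_2$, lying
over $\chi^\alpha \boxtimes \chi^\beta$ and $\chi^\gamma \boxtimes \chi^\delta$.
The characters induced from $M^\alpha \boxtimes M^\beta$ and
$N^\alpha \boxtimes N^\beta$ contain~$\varphi$. Suppose that both
contain~$\chi$. We may assume $\gamma \unrhd \alpha$ and $\delta \unrhd \beta$.
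Moreover, either $\gamma \unlhd \alpha$ and $\delta \unlhd \beta$, or
$\gamma \unlhd \beta$ and $\delta \unlhd \alpha$. In both cases
$(\gamma,\delta) = (\alpha,\beta)$. Hence $\alpha = \beta$, and $\varphi,\chi$
are the two extensions of $\chi^\alpha \boxtimes \chi^\alpha$. The two linear
characters of $S_\alpha \wr C_2$ trivial on its base group induce to extensions
of $M^\alpha \boxtimes M^\alpha$. One of these contains~$\varphi$ but not~$\chi$.
Thus $S_k \wr C_2$ is N-almost monomial.

Finally let $G = A \rtimes S_n$ be of type $B$, $C$ or~$D$, with~$A$ the group of
sign changes. The stabilizer~$Q$ in~$S_n$ of $\omega \in \Irr(A)$ is one of the
groups just treated, and~$\omega$ extends to a linear character~$\tilde\omega$
of~$AQ$. Let $\varphi = \Ind_{AQ}^G(\tilde\omega\varphi_0)$ with
$\varphi_0 \in \Irr(Q)$, and let $\chi \neq \varphi$. If~$\chi$ does not lie
over~$\omega$, then $\Ind_A^G(\omega)$ contains~$\varphi$ but not~$\chi$.
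Otherwise $\chi = \Ind_{AQ}^G(\tilde\omega\chi_0)$. Choose a monomial
character~$\mu$ of~$Q$ containing~$\varphi_0$ but not~$\chi_0$. Then
$\Ind_{AQ}^G(\tilde\omega\mu)$ is monomial, and by Clifford theory it
contains~$\varphi$ but not~$\chi$.
\end{proof}

\section{Preliminaries for the alternating groups}

From now on~$n$ is sufficiently large. The letters $d$ and $N$ denote integers
with $0 \leq d \leq 4$ and $N = n-d$.

\subsection{The characters}
Put $\rho := (1)$ if~$n$ is even, and $\rho := (2,2)$ if~$n$ is odd. Define~$m$
by $n = 2m+1+|\rho|$, and put
$$\nu := (m|m;\rho), \qquad \lambda := (m+1|m-1;\rho), \qquad
\Theta := \chi^\lambda + \chi^{\lambda'} - \chi^\nu.$$
As $\lambda \neq \lambda'$, the restriction~$\chi$ of~$\chi^\lambda$ to~$A_n$ is
irreducible. As $\nu = \nu'$, the restriction of~$\chi^\nu$ is the sum of two
$S_n$-conjugate irreducible characters $\varphi \neq \varphi'$. With
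$\varepsilon := \varphi - \varphi'$ we have
\begin{equation}\label{Half}
2(\chi-\varphi) = \Theta - \varepsilon \quad\text{on } A_n.
\end{equation}
By \cite[2.5.13]{JK}, $\varepsilon$ vanishes except on the elements whose cycle
lengths are the diagonal hook lengths of~$\nu$. We call these elements
\emph{special}. Their cycle type is $(n-1,1)$ if~$n$ is even, and $(n-4,3,1)$
if~$n$ is odd. On them, $|\varepsilon|^2$ is the product of the cycle lengths.

\begin{lem}\label{Split}
Let $M \leq S_n$ with $M \not\leq A_n$, and put $M^+ := M \cap A_n$. If
$\Res_M \Theta \geq 0$ and $\langle\varepsilon,\varepsilon\rangle_{M^+} < 8$,
then $\Res_{M^+}(\chi-\varphi) \geq 0$.
\end{lem}
\begin{proof}
Conjugation with an odd element of~$M$ negates~$\varepsilon$. So the irreducible
constituents of $\Res_{M^+}\varepsilon$ come in pairs with opposite
multiplicities, and by hypothesis these are~$\pm1$. By~\eqref{Half}, each
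multiplicity in $\Res_{M^+}(\chi-\varphi)$ is an integer which is at
least~$-1/2$.
\end{proof}

\subsection{Exact polynomials}
We use Laurent polynomials $P = \sum_k P_kt^k$ whose coefficients are virtual
characters, and abbreviate $u := t^{-1}$. Put
$$\Delta P := P_{m-1} - P_m + P_{m+1},$$
and write $P \approx Q$ if $P_k = Q_k$ whenever $|k-m| \leq 10$. We call~$P$
\emph{exact} if $P = (1+t)Q$ with $Q_k \geq 0$ for all~$k$. In this case
$$\Delta P = Q_{m-2} + Q_{m+1} \geq 0.$$
For $\alpha \subseteq (2,2)$ put
$$F^N_\alpha := \sum_{p+q+1+|\alpha| = N} \chi^{(p|q;\alpha)}\,t^q,$$
where the sum runs over those $p,q$ for which the partition exists. Then
$\Theta = \Delta F^n_\rho$.

Let $\Pi = \Pi_c$ be the natural permutation character of~$S_c$, and put
$V = V_c := \Pi - 1$. The hook characters are the exterior powers
$\Lambda^k := \Lambda^kV$, and we put $L_c := \sum_k \Lambda^kt^k$. By Pieri's
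rule, $(1+t)L_c$ has characteristic $\sum_{i+j=c} h_ie_jt^j$.

\begin{lem}\label{Hooks}
{\rm (a)} For $c \geq 3$, the polynomials $\Pi L_c$ and $(\Lambda^2\Pi)L_c$ are
exact.

{\rm (b)} For $c \geq 2$ put $J_c := L_c\bigl(1+(1+t)(1+u)V\bigr)$. Then
$\Delta(t^jJ_c) \geq 0$ for every integer~$j$.
\end{lem}
\begin{proof}
(a) For $0<i<c$, the restriction of~$V_c$ to $S_i \times S_{c-i}$ is
$1+V_i+V_{c-i}$. So~$L_c$ restricts to the exact polynomial
$(1+t)L_i \boxtimes L_{c-i}$. Now~$\Pi$ and~$\Lambda^2\Pi$ are induced from
characters of such subgroups.

(b) With $k = m-j$, the virtual character in question equals
$$\Lambda^{k-1}-\Lambda^k+\Lambda^{k+1} +
V(\Lambda^{k-2}+\Lambda^{k-1}+\Lambda^{k+1}+\Lambda^{k+2}).$$
For $k \geq 1$, $\Lambda^k$ is contained in $V\Lambda^{k-1}$, and~$\Lambda^0$ is
contained in~$V\Lambda^1$.
\end{proof}

\subsection{A generating function}
Let~$\mathcal R$ be the ring of Laurent polynomials in~$t$ over the rational
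symmetric functions, taken modulo the ideal spanned by the~$s_\mu$ with
$\mu \not\subseteq (2,2)$. This ideal is stable under plethysm with the power
sums~$p_r$. We extend plethysm to~$\mathcal R$ by the rule
$p_r[t] := (-1)^{r-1}t^r$, and to class functions with values in~$\mathcal R$ by
$p_r[\xi](g) := p_r[\xi(g^r)]$. Then $s_\kappa[tA] = t^{|\kappa|}s_{\kappa'}[A]$.
For $\kappa \neq \emptyset$ we have
\begin{equation}\label{HookValue}
s_\kappa[1+t] = \begin{cases} (1+t)t^q, & \text{if } \kappa = (p|q),\\
0, & \text{if $\kappa$ is not a hook,}\end{cases}
\end{equation}
and likewise with~$u$ in place of~$t$. Write $Y := s_1$ and
$\sigma[A] := \sum_k h_k[A]$, and put
$$U := 1+t+Y, \qquad \Omega := \sigma[(1+u)Y] = \sum_{i,j} h_ie_ju^j.$$

For $A \in \mathcal R$ let $A\pw{c} := \sum_{\kappa \vdash c} s_\kappa[A]\chi^\kappa$.
By the Frobenius formula, this class function of~$S_c$ takes the value
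$\prod_i p_{r_i}[A]$ on elements with cycle lengths $r_1,r_2,\ldots$. Hence
\begin{equation}\label{Rules}
\begin{gathered}
(AB)\pw{c} = A\pw{c}B\pw{c}, \qquad
(A+B)\pw{c} = \sum_j \Ind\bigl(A\pw{c-j} \boxtimes B\pw{j}\bigr),\\
t\pw{c} = t^c\sgn, \qquad (1+t)\pw{c} = (1+t)L_c, \qquad
\sigma[AY]\pw{c} = \sigma[\Pi AY].
\end{gathered}
\end{equation}

\begin{lem}\label{SchurU}
Let $\theta = (p|q;\gamma)$.

{\rm (a)} The element $s_\theta[U]$ only involves those~$s_\mu$ with
$\mu \supseteq \gamma$.

{\rm (b)} If $p,q \geq 4$, or if $\gamma = \emptyset$ and $p,q \geq 2$, then
$s_\theta[U] = (1+t)t^q\,\Omega\,s_\gamma$.

{\rm (c)} We have
\begin{align*}
s_{(2)}[U] &= (1+t)(1+Y)+s_{(2)},\\
s_{(2,1)}[U] &= (1+t)t\,(1+Y)(1+uY)+s_{(2,1)},\\
s_{(3,1)}[U] &= (1+t)t\,\sigma[Y](1+uY).
\end{align*}
\end{lem}
\begin{proof}
We have $s_\theta[U] = \sum_\kappa s_\kappa[1+t]\,s_{\theta/\kappa}$, and
by~\eqref{HookValue} only hooks and the empty partition contribute. For these,
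$\theta/\kappa$ contains the diagram of~$\gamma$, which gives~(a). In~(b) we may
thus assume $\gamma \subseteq (2,2)$. Then $s_\theta = 0$ in~$\mathcal R$, and
$s_{\theta/(p'|q')} = 0$ unless $p' \geq p-2$ and $q' \geq q-2$. The remaining
terms are given by Lemma~\ref{Skew}. The same expansion yields~(c).
\end{proof}

\begin{lem}\label{Generating}
Put $\mathbf F^N := \Omega^{-1}U\pw{N}/(1+t)$. Then
$\mathbf F^N \approx \sum_{\alpha \subseteq (2,2)} s_\alpha F^N_\alpha$.
\end{lem}
\begin{proof}
For $\theta = (p|q;\alpha) \vdash N$ with $p,q \geq 4$, the contribution
of~$\chi^\theta$ to~$\mathbf F^N$ is $s_\alpha t^q\chi^\theta$, by
Lemma~\ref{SchurU}(b). The expansion in the proof of that lemma shows that
$s_\theta[U]/(1+t)$ only has terms of $t$-degree at most~$3$ if $q \leq 3$, and
of $t$-degree at least $N-8$ if $p \leq 3$. Multiplication with~$\Omega^{-1}$
changes $t$-degrees by at most~$4$.
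\end{proof}

\subsection{Some Kronecker products}
For large~$c$ we write $[\mu]$ for the character $\chi^{(c-|\mu|,\mu)}$ of~$S_c$,
so that $V = [1]$ and $\Lambda^2 = [11]$. Put
$E_c := \sigma[-Y](1+Y)\pw{c}$ and $E'_c := \sigma[-uY](1+uY)\pw{c}$. Pieri's
rule gives
\begin{equation}\label{EE}
E_c = \sum_\mu s_\mu\,[\mu], \qquad E'_c = \sum_\mu u^{|\mu|}s_{\mu'}\,[\mu].
\end{equation}
The products $\Pi\chi^\kappa$ and $(\Lambda^2\Pi)\chi^\kappa$ have
characteristics $s_1s_{\kappa/(1)}$ and
$h_2s_{\kappa/(1,1)}+e_2s_{\kappa/(2)}$, and $\Lambda^2\Pi = [11]+V$. Again by
Pieri's rule, we obtain
\begin{equation}\label{Table}
\begin{aligned}
V^2 &= [2]+[11]+\Pi,\\
V[11] &= [21]+[111]+[2]+[11]+V,\\
V[21] &= [31]+[22]+[211]+[3]+2[21]+[111]+[2]+[11],\\
[2][11] &= V[21]-[22]+\Lambda^2\Pi,\\
[21][11] &= [32]+[311]+[221]+[2111]+[4]+3[31]+2[22]\\
&\quad +3[211]+[1111]+2[3]+4[21]+2[111]+2[2]+2[11]+V.
\end{aligned}
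\end{equation}
In particular $R := V([2]+[11])-[21]$ and $R' := V[21]-[22]$ are characters.

\section{The intransitive subgroups}

\begin{prp}\label{Young}
If $5 \leq j \leq n-5$, then $\Res_{S_j \times S_{n-j}}\Theta \geq 0$.
\end{prp}
\begin{proof}
Write $\rho = (s^s)$, and call $(p'|q';\alpha)$ \emph{wide} if $p',q' \geq s$.
Let $\chi^\kappa \boxtimes \chi^\tau$ occur in the restriction of~$\chi^\pi$,
where $\pi \in \{\lambda,\nu,\lambda'\}$. If $\ell(\kappa) \leq s$, the
Littlewood--Richardson rule gives $\tau_1 \geq \pi_{s+1} = s+1$ and
$\ell(\tau) \geq \ell(\pi)-s$, so that~$\tau$ is wide. By conjugation, the same
holds if $\kappa_1 \leq s$. Thus one of $\kappa,\tau$ is wide, say
$\kappa = (p'|q';\alpha)$.

By Lemma~\ref{Skew}, the coefficient of~$\chi^\kappa$ in the restriction
of~$F^n_\rho$ has characteristic
\begin{equation}\label{Wide}
t^{q'}s_{\rho/\alpha}\sum_{i+k=e} h_ie_kt^k, \qquad
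e := |\tau|-|\rho/\alpha|.
\end{equation}
Here $e \geq 1$, as $|\tau| \geq 5$. So this coefficient is exact, and
$\chi^\kappa \boxtimes \chi^\tau$ has non-negative multiplicity in
$\Theta = \Delta F^n_\rho$.
\end{proof}

Now consider $S_d \times S_N$. In degrees close to~$m$, all partitions of~$N$
occurring in the restriction of~$F_\rho^n$ are wide. Writing~$\circ$ for the
induction product, we get from~\eqref{Wide} that
\begin{equation}\label{Res}
\Res F^n_\rho \approx \sum_{|\rho/\alpha| = d} \chi^{\rho/\alpha} \boxtimes F^N_\alpha
+ (1+t)\sum_{|\rho/\alpha| < d}
\bigl(\chi^{\rho/\alpha} \circ L_{d-|\rho/\alpha|}\bigr) \boxtimes F^N_\alpha,
\end{equation}
where $\alpha \subseteq \rho$. The second summand is exact. In the first one,
\begin{equation}\label{Parity}
N = 2m+1+|\alpha|.
\end{equation}
For two values of~$\alpha$ we shall need a part of the second summand. Put
$$G_\emptyset := F^N_\emptyset+(1+t)F^N_{(1)}, \qquad
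G_{(2,1)} := F^N_{(2,1)}+(1+t)F^N_{(2,2)},$$
and $G_\alpha := F^N_\alpha$ for all other~$\alpha$. Note that
$\Delta G_\alpha - \Delta F^N_\alpha \geq 0$.

\begin{lem}\label{Reduction}
We have $\Res_{S_d \times S_N}\Theta -
\sum_{|\rho/\alpha| = d}\chi^{\rho/\alpha} \boxtimes \Delta G_\alpha \geq 0$.
\end{lem}
\begin{proof}
We must find the additional terms in the second summand of~\eqref{Res}. This is
immediate for $d = 1$. The only other case is $\rho = (2,2)$, $d = 4$ and
$\alpha = \emptyset$, where we use that $\chi^{(2,2)}$ occurs in
$\chi^{\rho/(1)} \circ L_1 = \chi^{(2,1)} \circ \chi^{(1)}$.
\end{proof}

\section{The imprimitive subgroups}

In this section let $N = ac$ with $a,c \geq 2$, and put
$M := S_d \times (S_a \wr S_c)$.

\subsection{The homogeneous components}
Let $\theta \vdash a$, and let~$\tilde\theta$ be the standard extension of
$(\chi^\theta)^{\boxtimes c}$ to $S_a \wr S_c$. If~$\xi$ is a virtual character
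of~$S_N$, then the part of $\Res_{S_a \wr S_c}\xi$ lying over
$(\chi^\theta)^{\boxtimes c}$ is $\tilde\theta\cdot R_\theta(\xi)$ for a virtual
character~$R_\theta(\xi)$ of~$S_c$. The character induced from
$\tilde\theta\chi^\kappa$ has characteristic $s_\kappa[s_\theta]$; see
\cite[Chapter~I, Appendix~A]{Mac}. Hence
\begin{equation}\label{Plethysm}
R_\theta(\mathbf F^N) = \Omega^{-1}\,s_\theta[U]\pw{c}/(1+t).
\end{equation}
By Lemma~\ref{Generating}, we may compute $R_\theta(F^N_\alpha)$, up
to~$\approx$, as the coefficient of~$s_\alpha$ in~\eqref{Plethysm}.

In the next four lemmas we assume $\alpha \subseteq \rho$ and
$|\rho/\alpha| = d$. In the last three of them~$c$ is large, since $a \leq 4$.

\begin{lem}\label{Generic}
If~$\theta$ is as in {\rm Lemma~\ref{SchurU}(b)}, then
$R_\theta(\Delta G_\alpha) \geq 0$.
\end{lem}
\begin{proof}
Let $\theta = (p|q;\gamma)$. By \eqref{Rules} and \eqref{Plethysm},
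$$R_\theta(\mathbf F^N) = t^{qc}\sgn^q L_c\;\sigma[(1+u)VY]\;s_\gamma\pw{c}.$$
The last factor is homogeneous of degree $c|\gamma|$, and its coefficients are
characters. By Cauchy's identity, the coefficient of~$s_\mu$ in
$\sigma[(1+u)VY]$ is
$$s_\mu[(1+u)V] = \sum_{\kappa,\tau}
\langle\chi^\mu,\chi^\kappa\chi^\tau\rangle\,s_\kappa[V]\,s_\tau[1+u].$$
By~\eqref{HookValue}, this is exact if $\mu \neq \emptyset$. So
$R_\theta(\Delta F^N_\alpha) \geq 0$ unless $|\alpha| = c|\gamma|$.

Suppose that $|\alpha| = c|\gamma|$. As~$c$ divides both~$N$ and~$|\alpha|$, it
is odd by~\eqref{Parity}. Hence either $\alpha = \gamma = \emptyset$, or
$\alpha = (2,1)$, $\gamma = (1)$ and $c = 3$. Put $B := 1$, respectively
$B := \chi^{(2,1)}$. Reading off the coefficients, we find
$R_\theta(G_\alpha) \approx t^{qc}\sgn^qB\,J_c$. Now apply
Lemma~\ref{Hooks}(b).
\end{proof}

\begin{lem}\label{Four}
If $\theta = (3,1)$, then $R_\theta(\Delta G_\alpha) \geq 0$.
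\end{lem}
\begin{proof}
As~$N$ is even, $\alpha \in \{(1),(2,1)\}$ by~\eqref{Parity}. By
Lemma~\ref{SchurU}(c),
$$R_\theta(\mathbf F^N) = t^c\sgn L_c\;\sigma[VY]\,E'_c.$$
By~\eqref{EE}, the coefficient of~$s_{(1)}$ in $\sigma[VY]E_c'$ is $(1+u)V$. Put
$S := s_{(2,1)}[V] = V[11]-[111]$. By~\eqref{Table}, the coefficient
of~$s_{(2,1)}$ is
$$S+uV^3+u^2V([2]+[11])+u^3[21] = (1+u)(S+uR+u^2[21])+u\Pi.$$
In both cases the product with~$L_c$ is exact, by Lemma~\ref{Hooks}(a).
\end{proof}

\begin{lem}\label{Three}
If $\theta = (2,1)$, then $R_\theta(\Delta G_\alpha) \geq 0$.
\end{lem}
\begin{proof}
By Lemma~\ref{SchurU}(c) and~\eqref{Rules},
\begin{equation}\label{ThreeFormula}
R_\theta(\mathbf F^N) = t^c\sgn\Bigl(L_cE_cE'_c +
u\,s_{(2,1)}\Ind_{S_{c-1}}^{S_c}\bigl(L_{c-1}E_{c-1}E'_{c-1}\bigr)\Bigr).
\end{equation}
Let~$C_\mu$ be the coefficient of~$s_\mu$ in $E_cE'_c$. From \eqref{EE}
and~\eqref{Table} we get $C_\emptyset = 1$, $C_{(1)} = (1+u)V$, and
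\begin{align*}
C_{(2)} &= [2]+uV^2+u^2[11] = (1+u)([2]+u[11])+u\Pi,\\
C_{(1,1)} &= [11]+uV^2+u^2[2] = (1+u)([11]+u[2])+u\Pi,\\
C_{(2,1)} &= (1+u^3)[21]+(u+u^2)V([2]+[11])\\
&= (1+u)\bigl((1+u^2)[21]+uR\bigr),\\
C_{(2,2)} &= (1+u^4)[22]+(u+u^3)V[21]+2u^2[2][11]\\
&= (1+u)\bigl((1+u^3)[22]+(u+u^2)R'\bigr)+2u^2\Lambda^2\Pi.
\end{align*}
By Lemma~\ref{Hooks}(a), $L_cC_\mu$ is exact for $\mu \neq \emptyset$. The second
term in the brackets of~\eqref{ThreeFormula} contributes $u\Ind(L_{c-1})$ to the
coefficient of~$s_{(2,1)}$, the exact polynomial $u(1+u)\Ind(V_{c-1}L_{c-1})$ to
that of~$s_{(2,2)}$, and nothing else. This settles all~$\alpha$ other
than~$\emptyset$ and~$(2,1)$.

Moreover $R_\theta(G_\emptyset) \approx t^c\sgn J_c$, and
$R_\theta(G_{(2,1)}) \approx t^{c-1}\sgn\Ind(J_{c-1})+P$ with~$P$ exact. We
conclude with Lemma~\ref{Hooks}(b).
\end{proof}

\begin{lem}\label{Two}
If $\theta = (2)$, then $R_\theta(\Delta G_\alpha) \geq 0$.
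\end{lem}
\begin{proof}
Again $\alpha \in \{(1),(2,1)\}$. We have $\sigma[-uY] = \sum_k(-u)^kh_k$. Up to
terms involving~$s_{(2,2)}$,
$$R_\theta(\mathbf F^N) = \sigma[-uY]\Bigl(L_cE_c +
s_{(2)}\Ind_{S_{c-1}}^{S_c}(L_{c-1}E_{c-1})\Bigr).$$
Recall that $\Lambda^{c-1-i} = \sgn\cdot\Lambda^i$.

For $\alpha = (1)$ we have $m = c-1$ and
$R_\theta(F^N_\alpha) \approx L_c(V-u)$. Hence
$$R_\theta(\Delta F^N_\alpha) = \sgn\,(V^2-1-V) = \sgn\,([2]+[11]) \geq 0.$$

For $\alpha = (2,1)$ we have $m = c-2$ and
$$R_\theta(F^N_\alpha) \approx L_c\bigl([21]-u([2]+[11])+u^2V\bigr) +
\Ind\bigl(L_{c-1}(V_{c-1}-u)\bigr).$$
Use $\Ind(V_{c-1}^i) = \Pi(V-1)^i$ and $[2]+[11] = V^2-V-1$. The coefficients of
$t^{m+1}$, $t^m$ and $t^{m-1}$ then become $\sgn$ times
$$[21], \qquad V[21]+V, \qquad [21][11],$$
respectively. By~\eqref{Table}, the third contains the second.
\end{proof}

\begin{prp}\label{Homogeneous}
For every $\theta \vdash a$, the part of $\Res_M\Theta$ lying over
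$(\chi^\theta)^{\boxtimes c}$ is a character or zero.
\end{prp}
\begin{proof}
As $\sgn\cdot\Theta = \Theta$, we may replace~$\theta$ by~$\theta'$. By
Lemma~\ref{Reduction}, it suffices to show $R_\theta(\Delta G_\alpha) \geq 0$
whenever $|\rho/\alpha| = d$. This is clear if
$R_\theta(\Delta F^N_\alpha) = 0$.

Otherwise $(\chi^\theta)^{\boxtimes c}$ occurs in the restriction of some
$\chi^\pi$ with $\pi_1,\ell(\pi) \geq m \geq N/2-3$. Since
$\pi_1 \leq c\,\theta_1$ and $\ell(\pi) \leq c\,\ell(\theta)$, we get
$\theta_1,\ell(\theta) \geq a/2-3/c$. If $a \geq 13$, then
$\theta_1,\ell(\theta) \geq 5$, and Lemma~\ref{Generic} applies.

If $a \leq 12$, then~$c$ is large, and so $\theta_1,\ell(\theta) \geq a/2$. Also,
$\theta$ is a hook, by Lemma~\ref{SchurU}(a) and~\eqref{Plethysm}. For
$a \geq 5$, Lemma~\ref{Generic} applies once more. For $a \leq 4$ we may assume
$\theta \in \{(2),(2,1),(3,1)\}$, and we use Lemmas~\ref{Four}--\ref{Two}.
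\end{proof}

\subsection{The full restriction}
We shall use the following observation twice.
\begin{itemize}
\item[$(\ast)$] A subgroup of~$S_n$ either has an orbit of length at least $n-4$,
or stabilizes a set of size~$j$ with $5 \leq j \leq n-5$.
\end{itemize}

\begin{prp}\label{Imprimitive}
We have $\Res_{M \cap A_n}(\chi-\varphi) \geq 0$.
\end{prp}
\begin{proof}
We verify the hypotheses of Lemma~\ref{Split}. Let~$\xi$ be an irreducible
character of the base group~$S_a^c$, with inertia group~$T$ in~$M$. By Clifford
theory, $\Res_M\Theta \geq 0$ follows if, for each~$\xi$, the part of
$\Res_T\Theta$ lying over~$\xi$ is a character or zero.

If~$T$ stabilizes a set as in~$(\ast)$, this holds by Proposition~\ref{Young}.
Otherwise~$T$ has an orbit of length $ac' \geq n-4$, consisting of $c' \geq 2$
blocks on which all factors of~$\xi$ equal the same~$\chi^\theta$. Then
$T \leq S_{n-ac'} \times (S_a \wr S_{c'})$, and we apply
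Proposition~\ref{Homogeneous} to the latter group.

Next let~$x$ be the proportion of special elements in~$M$, and suppose $x > 0$.
Let $l = 2m+1$ be the length of the long cycle of a special element. We have
$\langle\varepsilon,\varepsilon\rangle_{M \cap A_n} = 2lx$ if~$n$ is even, and
$6lx$ if~$n$ is odd.

The fixed point of a special element does not lie in a block. Indeed, such a
block would be invariant and too small to contain the long cycle. It would thus
consist of the fixed point and the $3$-cycle, so that~$n$ would be odd and
divisible by~$4$.

The proportion of full cycles in $S_a \wr S_c$ is $1/(ac)$. So $x = 1/l$ if~$n$
is even, and $x = 1/(3l)$ if~$n$ is odd and $d = 4$. It remains to consider
odd~$n$ and $d = 1$. If the $3$-cycle meets no block met by the long cycle, then
$a = 3$ and $x = 1/(9(c-1)) = 1/(3l)$. Otherwise the blocks are permuted
cyclically, so that $c = 3$ and $x = 1/(3(a-1)) = 1/l$. In all cases
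$\langle\varepsilon,\varepsilon\rangle_{M \cap A_n} \leq 6$.
\end{proof}

\section{The primitive subgroups}

\subsection{Degrees and character values}

\begin{lem}\label{Estimates}
Let $\alpha \subseteq (2,2)$, and let~$\xi$ be either $\Delta F^N_\alpha$ or the
coefficient of~$t^q$ in~$F^N_\alpha$, where $|q-m| \leq 10$. Then
$\xi(1) \geq 2^N/N$, and $|\xi(g)| \leq CN^42^{z(g)}$ for all $g \in S_N$, with
an absolute constant~$C$.
\end{lem}
\begin{proof}
By the hook length formula,
$$\chi^{(p|q;\alpha)}(1) = \bigl(1+O(1/N)\bigr)\,
\frac{N!}{(p+q+1)\,p!\,q!\,H(\alpha)},$$
where $H(\alpha)$ is the product of the hook lengths of~$\alpha$. As $p-q$ is
bounded, this is at least a constant multiple of $2^N/\sqrt N$, and the ratio of
the degrees for consecutive~$q$ tends to~$1$. The first claim follows.

For the second we use Lemma~\ref{Generating}. We have
$$U\pw{N}(g) = \prod_i\bigl(1-(-t)^{r_i}+p_{r_i}\bigr),$$
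where the~$r_i$ are the cycle lengths of~$g$. When this is expanded
in~$\mathcal R$, a non-zero term takes~$p_{r_i}$ from at most four factors, so
there are $O(N^4)$ choices for these. The product of the remaining binomials,
divided by $1+t$, has coefficients of absolute value at most~$2^{z(g)}$.
\end{proof}

\begin{prp}\label{Primitive}
Let $K \leq S_N$ be primitive with $A_N \not\leq K$, and let
$H \leq (S_d \times K) \cap A_n$. Then $\Res_H(\chi-\varphi) \geq 0$.
\end{prp}
\begin{proof}
Write $\Res_{S_d \times S_N}\Theta = \sum_{\beta \vdash d}\chi^\beta \boxtimes
\Theta_\beta$. By~\eqref{Res}, each~$\Theta_\beta$ is a sum of boundedly many
virtual characters as in Lemma~\ref{Estimates}. This sum is not empty. For
$d \leq 1$ this is clear. For $2 \leq d \leq 4$, take the term of~\eqref{Res}
with $|\rho/\alpha| = 1$, and note that every~$\chi^\beta$ occurs in
$\chi^{(1)} \circ L_{d-1}$.

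By Lemmas~\ref{PrimitiveSum} and~\ref{Estimates}, for $\kappa \in \Irr(K)$ we
have
$$\langle\Theta_\beta,\kappa\rangle_K \geq \frac{\kappa(1)}{|K|}
\Bigl(\frac{2^N}{N}-O(2^NN^{-6})\Bigr) \geq 3n\,\kappa(1).$$
As $\chi^\beta(1) \leq 3$, the restriction of~$\Theta$ to $S_d \times K$ contains
$n$ copies of the regular character. Hence
$\langle\Theta,\eta\rangle_H \geq n\,\eta(1)$ for all $\eta \in \Irr(H)$. On the
other hand, $|\langle\varepsilon,\eta\rangle_H| \leq \sqrt{3n}\,\eta(1)$. The
claim follows from~\eqref{Half}.
\end{proof}

\subsection{The main result}

\begin{prp}\label{Main}
Let~$n$ be sufficiently large and $H \leq A_n$. Then one of the following holds.

{\rm (a)} We have $\Res_H(\chi-\varphi) \geq 0$.

{\rm (b)} The group~$H$ contains the alternating group on some $n-4$ of the
points, and $\Res_H\varphi$ has no linear constituent.
\end{prp}
\begin{proof}
We use~$(\ast)$. If $H \leq S_j \times S_{n-j}$ with $5 \leq j \leq n-5$,
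then~(a) holds by Proposition~\ref{Young} and Lemma~\ref{Split}, since
$S_j \times S_{n-j}$ contains no special element.

Otherwise~$H$ has an orbit of length $N = n-d$ with $d \leq 4$. Let $K \leq S_N$
be the group induced on this orbit. If~$K$ is imprimitive, then~(a) holds by
Proposition~\ref{Imprimitive}. If~$K$ is primitive and does not contain~$A_N$,
then~(a) holds by Proposition~\ref{Primitive}.

Suppose finally that $A_N \leq K$. As~$S_d$ is solvable, the last term of the
derived series of~$H$ is~$A_N$. Thus every linear character of~$H$ is trivial
on~$A_N$. By the branching rule, the restriction of~$\chi^\nu$ to~$S_N$ contains
neither the trivial character nor the sign character. Hence~(b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We have $\chi \neq \varphi$, since~$\chi$ is invariant under~$S_n$ and~$\varphi$
is not. Let $\mu = \Ind_H^{A_n}(\omega)$ for a linear character~$\omega$
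of~$H$. In either case of Proposition~\ref{Main}, Frobenius reciprocity gives
$\langle\chi-\varphi,\mu\rangle = \langle\Res_H(\chi-\varphi),\omega\rangle
\geq 0$.
\end{proof}

\end{document}
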